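\documentstyle[twocolumn,prl,aps]{revtex}

\begin{document}
\title{Minimum thermal noise of a mirror of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how far the shape of a mirror can reduce the low-frequency Brownian noise of its substrate. We derive a lower bound valid for all shapes, and we construct from the beam profile a mirror whose noise power, for fused silica, is within a factor 1.29 of this bound, whatever the mass and the size of the beam. For a 20-kg mirror and a beam of radius 11 cm, its noise power is at least 62 times lower than that of every cylinder of the same mass that holds the beam, and 9 times lower than that of a 7-cm thick plano-convex mirror. For narrower beams the bound excludes the tenfold reduction once predicted for the plano-convex geometry.
\end{abstract}

\bigskip

Brownian motion of the mirror surfaces limits gravitational-wave interferometers and many other optical measurements\cite{Saulson90}. The part due to losses in the substrate was first computed for cylinders by summing over acoustic modes\cite{Bondu95,Gillespie95}, and later from the static response to the pressure of the beam\cite{Levin98,Bondu98,Liu00}. The choice of the beam profile has since been studied in depth, and absolute bounds are known for a semi-infinite mirror\cite{Pierro07,Bondarescu08}. Much less is known about the shape of the substrate. Heidmann, Cohadon and Pinard\cite{Heidmann99} predicted that a plano-convex mirror is at least 4 times less noisy than a cylinder of the same mass, and about 10 times less noisy if the beam is also moved off center. Truncated cones have been proposed against thermoelastic noise\cite{DAmbrosio04}, and a finite-element study found that they also lower the Brownian noise\cite{Brown14}. Each of these works explores one family of shapes. To our knowledge, none says how far it is from the best possible mirror.

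In this paper we treat all shapes at once. We first write the noise as an elastic variational problem. We then build a mirror by sweeping the beam intensity into the substrate, following the partial balayage of potential theory\cite{Gustafsson94}. A single scalar potential gives both an upper bound on the noise of this mirror and a lower bound on the noise of every other mirror. For silica the two bounds differ by at most a factor 1.29, that is 14\% in amplitude. We finally examine heavy and light mirrors, compare with the cylindrical and plano-convex geometries, and consider an off-center beam.

\section{Susceptibility of a free mirror}

We use a transverse position ${\bf r}$ and a depth $z$. The symbols $\nabla$ and $\Delta$, and the indices $i,j$, refer to the transverse plane only. A subscript $z$ on a scalar function denotes a derivative. The beam has an intensity profile $v({\bf r})$ with $\int v\,d^2r=1$. We assume that $v$ lies between two positive constants on a disc, the aperture, and vanishes outside. A Gaussian beam $v\propto e^{-2r^2/w_0^2}$ clipped far in its wings is an example.

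A mirror is a bounded connected body $B$ with Lipschitz boundary, lying in $z>0$, whose flat face $z=0$ contains the aperture. Ribs and cavities are allowed. Its volume $V=M/\rho$ is fixed and we set $b=1/V$. Until the section on off-center beams, its center of mass lies on the normal through the centroid of the beam. The material is homogeneous and isotropic, with Young's modulus $E$, Poisson ratio $0\le\nu<1/2$ and Lam\'e coefficients $\lambda$, $\mu$. We write
\begin{equation}
L=\lambda+2\mu,\quad \xi=\frac{\lambda}{L}=\frac{\nu}{1-\nu},\quad
\zeta=\frac{\mu}{L}=\frac{1-\xi}{2}.
\end{equation}

For a uniform loss angle $\Phi$, and below the internal resonances, the noise spectrum read by the beam is $2k_BT\Phi\chi/\Omega$, where\cite{Heidmann99}
\begin{equation}
\chi(B)=\sum_n\frac{\langle u_n,v\rangle^2}{M_n\Omega_n^2}  \label{modes}
\end{equation}
is the effective susceptibility at zero frequency. The sum runs over all elastic modes, of masses $M_n$ and frequencies $\Omega_n$, and $\langle u_n,v\rangle$ is the overlap of the normal displacement of the face with the beam. We denote by $\chi_{\min}$ the infimum of $\chi(B)$ over all mirrors of volume $V$.

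For a displacement ${\bf u}$ with strain $\epsilon$, define
\begin{eqnarray}
\ell({\bf u})&=&\int_{z=0}v\,u_z-b\int_B u_z,  \label{load}\\
W({\bf u})&=&\int_B\left[\lambda({\rm tr}\,\epsilon)^2+2\mu\,\epsilon:\epsilon\right].
\end{eqnarray}
Here $\ell$ is the work of a unit force with the profile of the beam, balanced by the inertia of the mirror\cite{Levin98,Liu00}. It vanishes on rigid motions. Elastic modes carry no momentum, so that for modal amplitudes $q_n$ one has $\ell=\sum q_n\langle u_n,v\rangle$ and $W=\sum M_n\Omega_n^2q_n^2$. Therefore
\begin{equation}
\chi(B)=\max_{\bf u}\ \ell({\bf u})^2/W({\bf u}).  \label{primal}
\end{equation}
Suppose now that a symmetric stress $\sigma$ is in equilibrium with this load, that is $\int_B\sigma:\epsilon=\ell({\bf u})$ for all ${\bf u}$. The Cauchy--Schwarz inequality then gives
\begin{equation}
E\chi(B)\le\int_B\left[(1+\nu)\,\sigma:\sigma-\nu({\rm tr}\,\sigma)^2\right].  \label{dual}
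\end{equation}
These are the two classical energy principles of elasticity\cite{Prager47}. We shall apply them to fields modeled on the Boussinesq solution for a half-space\cite{Landau}, in which the harmonic potential is replaced by one of bounded support.

\section{Swept mirror}

Choose a number $0<k\le1$, which sets the aspect ratio of the mirror. Let $\varphi$ be the smallest nonnegative function in all space such that
\begin{equation}
\varphi_{zz}+k\Delta\varphi\le b-2v({\bf r})\delta(z).  \label{obstacle}
\end{equation}
After a rescaling of $z$, this is the obstacle problem that defines partial balayage. We use the following results of Gustafsson and Sakai\cite{Gustafsson94}. The function $\varphi$ exists and has bounded support. In eq.~(\ref{obstacle}) equality holds once $b$ is multiplied by the indicator of the set $\{\varphi>0\}$. Outside the convex hull of the support of the source, the boundary of this set is a smooth analytic surface.

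Here $\varphi$ is continuous and even in $z$, and it is positive on the closed aperture. Indeed, the mean-value formula on a small ball of radius $\varepsilon$ centered there contains a positive term of order $\varepsilon$ from the source, and a negative term of order $\varepsilon^2$ from $b$. The whole boundary is thus smooth and symmetric, and
\begin{equation}
B_k=\{z>0,\ \varphi>0\}
\end{equation}
is a Lipschitz body. We call it the swept mirror. In the half-space $z>0$,
\begin{equation}
\varphi_{zz}+k\Delta\varphi=b\,1_{B_k},\qquad \varphi_z({\bf r},0)=-v({\bf r}),  \label{pde}
\end{equation}
and $\varphi$ vanishes with its gradient on the back surface. Integrating eq.~(\ref{pde}) against 1 and ${\bf r}$ shows that $B_k$ has volume $V$ and that its center of mass is behind the centroid of the beam. It is connected, since by the maximum principle every component must meet the aperture.

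From now on, volume integrals without a specified domain run over $z>0$. The function $\varphi$ is the sum of a single-layer potential and a volume potential, both with bounded densities. Its first derivatives, and its second derivatives multiplied by $z$, are therefore square integrable, and $\varphi_z\to-v$ in mean square as $z\to0$. This justifies the integrations by parts below.

The potential decreases with depth. The positive part of $\varphi_z$ is continuous and solves the homogeneous equation wherever it is nonzero, so it is a subsolution. Its integral over the transverse plane is then a nonnegative convex function of $z$. This function tends to zero at $z=0$ and vanishes for large $z$, hence it is identically zero. Thus $\varphi_z\le0$, and $B_k$ is described by a thickness profile $0<z<h({\bf r})$. The function
\begin{equation}
\Psi({\bf r},z)=\int_z^\infty\varphi({\bf r},z')\,dz'
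\end{equation}
also vanishes outside $B_k$.

All the energies that we need are scalar products of four functions supported in $B_k$,
\begin{equation}
f_1=\varphi_z,\quad f_2=kz\Delta\varphi,\quad f_3=z\varphi_{zz},\quad f_4=k\Delta\Psi .
\end{equation}
Equation (\ref{pde}) and its integral over $z$ give, in $B_k$,
\begin{equation}
f_2+f_3=bz,\qquad f_4-f_1=b(h-z).  \label{columns}
\end{equation}
We define
\begin{eqnarray}
&&A=\int\varphi_z^2,\qquad X=k\int|\nabla\varphi|^2,\qquad c=A+X,\nonumber\\
&&Y=k\int z^2|\nabla\varphi_z|^2,\qquad Z=2b\int\varphi,
\end{eqnarray}
and $D=\int f_4^2$. The matrix $(f_m,f_n)=\int f_mf_n$ is then
\begin{equation}
\left(\begin{array}{cccc}
A & X/2 & -A/2 & (D+X)/2\\
X/2 & X-Y & Y-X & D/2\\
-A/2 & Y-X & A-Y & -D/2\\
(D+X)/2 & D/2 & -D/2 & D
\end{array}\right).  \label{gram}
\end{equation}
To see this, first integrate by parts:
\begin{eqnarray*}
(f_1,f_3)&=&-A/2,\\
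(f_1,f_2)&=&-k\int z\nabla\varphi\cdot\nabla\varphi_z=X/2,\\
(f_2,f_3)&=&-k\int z^2\nabla\varphi\cdot\nabla\varphi_{zz}=Y-X.
\end{eqnarray*}
Next, eq.~(\ref{columns}) gives $(f_n,f_2+f_3)=b\int zf_n$, which equals $-Z/2$, 0, $Z$ and 0 for $n=1,2,3,4$. The case $n=1$, and the sum of the cases $n=2$ and $n=3$, yield
\begin{equation}
Z=A-X=b^2\int_{B_k}z^2 .  \label{virial}
\end{equation}
The cases $n=2,3$ then give $(f_2,f_2)$ and $(f_3,f_3)$, and the case $n=4$ gives $(f_3,f_4)=-(f_2,f_4)$. Finally $z\partial_zf_4=-f_2$, so that $(f_2,f_4)=D/2$ and $(f_3,f_4)=(f_1,f_2)-(f_1,f_4)$. This completes the matrix. Multiplying eq.~(\ref{pde}) by $\varphi$ also gives
\begin{equation}
\int_{z=0}v\varphi=c+Z/2 .  \label{work}
\end{equation}

We need one inequality. The function $g=\partial_i\varphi$ satisfies $g_{zz}+k\Delta g=0$ in $B_k$ and vanishes on the back surface. Hence
\[
\partial_z\left(g_z^2-k|\nabla g|^2\right)+2k\nabla\cdot(g_z\nabla g)=0 .
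\]
Multiply by $z^3$ and integrate over $B_k$. On the back surface the gradient of $g$ is parallel to the outward normal ${\bf n}$, and one gets
\[
3\int z^2\left(g_z^2-k|\nabla g|^2\right)
=\oint z^3n_z\left(n_z^2+kn_\perp^2\right)(\partial_ng)^2 .
\]
The right side is nonnegative because $n_z\ge0$. Summing over $i$ gives $Y\ge(f_2,f_2)=X-Y$. Together with eq.~(\ref{virial}), this shows that
\begin{equation}
Y\ge X/2,\qquad X\le A .  \label{ineq}
\end{equation}

\section{Noise of the swept mirror}

Consider the stress
\begin{eqnarray}
\sigma_{zz}&=&f_1+f_2,\qquad \sigma_{iz}=-kz\,\partial_i\varphi_z,\nonumber\\
\sigma_{ij}&=&s\,\delta_{ij}+(\delta_{ij}\Delta-\partial_i\partial_j)\eta,
\end{eqnarray}
where, with $m=(1-\nu)k$,
\[
s=k(f_1+f_3),\qquad \eta=k\left[(m+\nu)z\varphi-(m-\nu)\Psi\right].
\]
It is square integrable and vanishes outside $B_k$. In the sense of distributions in $z>0$, its divergence has transverse components $\partial_is-k\partial_i(z\varphi_z)_z=0$ and axial component $\varphi_{zz}+k\Delta\varphi=b1_{B_k}$. On the face, $\sigma_{zz}=-v$ and $\sigma_{iz}=0$. This stress is therefore exactly in equilibrium with the load (\ref{load}).

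After a transverse Fourier transform, $\sigma_{ij}$ has the principal values $s$ and $t=s+\Delta\eta$. By Parseval's identity the right side of eq.~(\ref{dual}) is the integral of
\begin{eqnarray*}
&&(1-\nu^2)(\sigma_{zz}^2+s^2)-2\nu(1+\nu)s\sigma_{zz}\\
&&\qquad+2(1+\nu)\sigma_{iz}\sigma_{iz}+\left[t-\nu(s+\sigma_{zz})\right]^2 .
\end{eqnarray*}
The matrix (\ref{gram}) gives
\begin{eqnarray*}
\int\sigma_{zz}^2=A+2X-Y,&\quad&\int s^2=k^2(A-Y),\\
\int s\sigma_{zz}=k(Z/2+Y),&\quad&\int\sigma_{iz}\sigma_{iz}=kY .
\end{eqnarray*}
From eq.~(\ref{columns}), the last bracket equals $mbz-(m-\nu)b(h-z)$ in $B_k$. Integrating its square along each column $0<z<h$ and using eq.~(\ref{virial}), one gets $(m^2-m\nu+\nu^2)Z$. Collecting the terms,
\begin{eqnarray}
E\chi(B_k)&\le&(1-\nu^2)\left[(1+k^2)A+2X-(1-k)^2Y\right]\nonumber\\
&&+\left[(1-\nu)^2k^2-2\nu k+\nu^2\right]Z .  \label{upper0}
\end{eqnarray}
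With $Y\ge X/2$ and $Z=A-X$, this becomes
\begin{equation}
E\chi(B_k)\le\alpha A+\beta X,  \label{upper}
\end{equation}
where
\begin{eqnarray*}
\alpha&=&1-2\nu k+2(1-\nu)k^2,\\
\beta&=&(1-\nu^2)(5+2k+k^2)/2-\alpha .
\end{eqnarray*}

\section{Lower bound for all shapes}

Let $B$ be any mirror of volume $V$. We test it with a displacement built from the potential of $B_k$,
\begin{equation}
u_z=\varphi-a_1z\varphi_z,\qquad {\bf u}_\perp=\nabla(a_3\Psi-a_2z\varphi),  \label{trial}
\end{equation}
with constants $a_1\ge0$, $a_2$ and $a_3$. This field is defined in the whole half-space and has a square-integrable gradient. Both $u_z$ and the energy density are nonnegative. Extending the volume integrals from $B$ to the half-space can therefore only decrease $\ell$ and increase $W$, and it removes all dependence on the shape of $B$. From eq.~(\ref{work}),
\begin{equation}
\ell\ge c-a_1Z/2 .  \label{ellbound}
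\end{equation}

The strains are
\begin{eqnarray*}
\epsilon_{zz}&=&(1-a_1)f_1-a_1f_3,\\
e\equiv\nabla\cdot{\bf u}_\perp&=&(a_3f_4-a_2f_2)/k,\\
2\epsilon_{iz}&=&\partial_i\left[(1-a_2-a_3)\varphi-(a_1+a_2)z\varphi_z\right].
\end{eqnarray*}
Since ${\bf u}_\perp$ is a gradient, $\int\epsilon_{ij}\epsilon_{ij}=\int e^2$, and
\begin{equation}
W/L\le\int\left[\epsilon_{zz}^2+e^2+2\xi e\,\epsilon_{zz}+4\zeta\epsilon_{iz}\epsilon_{iz}\right].
\end{equation}
When this is evaluated with the matrix (\ref{gram}), $D$ has the coefficient $a_3(a_3-a_2+k\xi)/k^2$. We cancel it by taking $a_3=a_2-k\xi$. There remains
\begin{equation}
W/L\le(1-a_1+a_1^2)A+C_XX+C_YY,  \label{Wbound}
\end{equation}
with
\begin{eqnarray*}
C_X&=&\frac{a_2^2}{k^2}+\frac{\xi}{k}\left[a_3(1-a_1)-a_2(1+a_1)\right]\\
&&+\frac{\zeta}{k}(1-a_2-a_3)(1+a_1-a_3),\\
C_Y&=&-a_1^2-\frac{a_2^2}{k^2}+\frac{2\xi a_1a_2}{k}+\frac{\zeta}{k}(a_1+a_2)^2 .
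\end{eqnarray*}

Take $a_1=0$. Then $C_Y=-a_2^2(1-\zeta k)/k^2\le0$, so that $Y$ can be replaced by $X/2$. With $G=1+k\xi$,
\[
C_X+\frac{C_Y}{2}=\frac{a_2^2}{2k^2}-\xi^2
+\frac{\zeta}{k}\left(G^2-3Ga_2+\frac52a_2^2\right).
\]
The minimum is reached for $a_2=3\zeta kG/(1+5\zeta k)$ and equals
\begin{equation}
\gamma=\frac{\zeta G^2}{k}\,\frac{2+\zeta k}{2+10\zeta k}-\xi^2 .
\end{equation}
Equations (\ref{primal}), (\ref{upper}), (\ref{ellbound}) and (\ref{Wbound}) now give our main result. For every beam profile, every mass and every $0<k\le1$,
\begin{equation}
\frac{(A+X)^2}{L(A+\gamma X)}\le\chi_{\min}\le\chi(B_k)\le\frac{\alpha A+\beta X}{E}.  \label{main}
\end{equation}

The ratio of the two outer terms depends on the beam and on the mass only through $\tau=X/A$, which lies between 0 and 1. For fused silica, $\nu=0.17$ and $L/E=1.07485$. Choosing $k=2/5$ gives $\alpha<1.13$, $\beta<1.765$ and $\gamma<0.658$. The polynomial
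\begin{eqnarray*}
&&1.2(1+\tau)^2-(1.13+1.765\tau)(1+0.658\tau)\\
&&\qquad=0.07-0.10854\,\tau+0.03863\,\tau^2
\end{eqnarray*}
decreases on $[0,1]$ and is positive at $\tau=1$. The ratio is thus smaller than $1.2L/E$, and
\begin{equation}
\chi(B_{2/5})\le1.29\,\chi_{\min}.  \label{factor}
\end{equation}
No change of shape can lower the noise power of this mirror by more than 23\%.

We shall also use the simplest choice $a_1=a_2=a_3=0$, for which $W\le LA+\mu X/k$. For $k=\zeta$ it gives
\begin{equation}
\chi_{\min}\ge c/L\qquad(k=\zeta).  \label{scalar}
\end{equation}

\section{Heavy and light mirrors}

For a heavy mirror, $k=1$ gives tighter bounds. Take $a_1=a_2=a\equiv1/[2(1-\nu)]$, so that $a_3=1-a$, $C_Y=0$ and $C_X=-1+5a-5a^2$. Equation (\ref{Wbound}) becomes
\[
W/L\le2a(1-a)c+(1-3a+3a^2)Z .
\]
Since $2a(1-a)L=E/[2(1-\nu^2)]$, we obtain with eq.~(\ref{upper0})
\begin{eqnarray}
E\chi_{\min}&\ge&2(1-\nu^2)\,\frac{(c-aZ/2)^2}{c+\kappa Z},  \label{heavylow}\\
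E\chi(B_1)&\le&2(1-\nu^2)c+(1-4\nu+2\nu^2)Z,  \label{heavyup}
\end{eqnarray}
where $\kappa=(1-2\nu+4\nu^2)/[2(1-2\nu)]$. The first bound increases with $c$ and decreases with $Z$.

We can estimate $c$ and $Z$ without solving the obstacle problem. Let ${\cal G}$ be the Green operator of the Laplacian in the half-space with Neumann boundary condition. For a density $\theta$, define the energy
\[
Q(\theta)=\langle v-\theta,{\cal G}(v-\theta)\rangle,
\]
where $v$ is regarded as a surface charge. For $\theta_*=b1_{B_1}$ one has $\varphi={\cal G}(v-\theta_*)$ and $c=Q(\theta_*)$. As is classical for partial balayage, $\theta_*$ minimizes $Q$ among densities $0\le\theta\le b$, because
\[
Q(\theta)-Q(\theta_*)\ge2\int\varphi\,(\theta_*-\theta)\ge0 .
\]

For a point source on the face, the swept mirror is the half-ball of radius
\begin{equation}
R=(3V/2\pi)^{1/3}.
\end{equation}
At a distance $d<R$ from the source, the half-ball creates the potential $N=(3R^2-d^2)/(4\pi R^3)$. For $d>R$ its potential is $1/(2\pi d)$, which is larger than this expression. Its self-energy is $3/(5\pi R)$. The net potential $\varphi_0$ of the source and the half-ball is nonnegative and vanishes for $d\ge R$. The same minimization argument therefore shows that, for every point ${\bf r}$ of the face and every $0\le\theta\le b$,
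\[
\langle\theta,{\cal G}\theta\rangle-2({\cal G}\theta)({\bf r})\ge
\frac{3}{5\pi R}-\frac{3}{2\pi R}=-\frac{9}{10\pi R}.
\]
Averaging this over the beam bounds $c$ from below. Evaluating $Q$ on the half-ball centered on the beam bounds it from above. Hence
\begin{equation}
0\le c-\left(c_\infty-\frac{9}{10\pi R}\right)\le\frac{\langle r^2\rangle_v}{3V},  \label{cbounds}
\end{equation}
where $c_\infty=\langle v,{\cal G}v\rangle$ and $\langle r^2\rangle_v$ is the mean square radius of the beam. For a Gaussian beam, $c_\infty=1/(2\sqrt\pi w_0)$ and $\langle r^2\rangle_v=w_0^2/2$.

The transverse convolution $v*\varphi_0$ is nonnegative and satisfies eq.~(\ref{obstacle}), so that $\varphi\le v*\varphi_0$. It follows that $B_1$ lies within a distance $R$ of the aperture, and that
\begin{equation}
Z\le2b\int\varphi_0=\frac{3}{10\pi R}.  \label{Zbound}
\end{equation}
Other values of $k$ reduce to this case by a rescaling of $z$. The mirror $B_k$ is the mirror $B_1$ of volume $\sqrt k\,V$, stretched by $1/\sqrt k$ along the axis, and
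\begin{equation}
c(k,V)=k^{-1/2}\,c(1,\sqrt k\,V).  \label{scaling}
\end{equation}

For a given beam and $M\to\infty$, the mirror $B_1$ approaches a half-ball and $Z/c=O(M^{-1/3})$. Equations (\ref{heavylow}) and (\ref{heavyup}) show that it is asymptotically optimal,
\begin{equation}
\chi(B_1)/\chi_{\min}=1+O(M^{-1/3}).
\end{equation}
The common limit is the half-space susceptibility $2(1-\nu^2)c_\infty/E$, equal to $(1-\nu^2)/(\sqrt\pi Ew_0)$ for a Gaussian beam\cite{Bondu98}. A large gain over the half-space is thus impossible when the mirror is much larger than the beam.

A light mirror behaves very differently. Suppose that $v$ is Lipschitz on the aperture, and take a thickness proportional to the intensity, $h=Vv$. Each column is then accelerated by the light that falls on it, and the single stress component $\sigma_{zz}=-(v-bz)$ is in equilibrium with the load. For a uniform beam this is the textbook stress in a bar under gravity\cite{Liu00,Landau}. Equation (\ref{dual}) gives
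\begin{equation}
\chi_{\min}\le\frac{V}{3E}\int v^3d^2r,  \label{light}
\end{equation}
which equals $4V/(9\pi^2Ew_0^4)$ for a Gaussian beam.

This bound is nearly sharp for small $V$. For any $\psi\ge0$, multiplying eq.~(\ref{pde}) by $\psi$ and completing the square gives
\[
c\ge2\int_{z=0}v\psi-\int\left(\psi_z^2+k|\nabla\psi|^2+2b\psi\right).
\]
Take $\psi=(Vp-z)^2/2V$ for $z<Vp$ and $\psi=0$ beyond, where $p({\bf r})\ge0$ is smooth with bounded support. Then
\[
c\ge V\int\left(vp^2-\frac23p^3\right)d^2r-\frac{kV^3}{3}\int p^3|\nabla p|^2d^2r .
\]
Letting first $V\to0$ and then $p\to v$, and using eq.~(\ref{scalar}), we find
\begin{equation}
\liminf_{V\to0}\frac{\chi_{\min}}{V}\ge\frac{1}{3L}\int v^3d^2r .
\end{equation}
In this limit eq.~(\ref{light}) is exact for $\nu=0$, and is within 7.5\% of the minimum for silica.

\section{Comparison with other geometries}

Bending gives a simple lower bound for any given mirror. Let $z_c$ and $\sigma_z^2$ be the mean and the variance of the depth over $B$, and $\langle r^2\rangle_B$ its mean square radius. The displacement
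\[
{\bf u}_\perp=(z-z_c)\,{\bf r},\qquad u_z=-r^2/2-\xi(z-z_c)^2
\]
has no shear, and $W=2EV\sigma_z^2/(1-\nu)$. Equation (\ref{primal}) gives
\begin{equation}
\chi(B)\ge\frac{(1-\nu)\left[\langle r^2\rangle_B-\langle r^2\rangle_v-2\xi(z_c^2-\sigma_z^2)\right]^2}{8EV\sigma_z^2}.  \label{bending}
\end{equation}

For a cylinder of radius $r_0$ and thickness $H=V/\pi r_0^2$, one has $\langle r^2\rangle_B=r_0^2/2$, $z_c=H/2$ and $\sigma_z^2=H^2/12$. Once the bracket is positive, the bound increases with $r_0$. Its value at the radius of the aperture then holds for every cylinder that contains the beam. As $M\to0$ it grows as $M^{-3}$, whereas eq.~(\ref{light}) is proportional to $M$. The gain of the swept mirror over the best cylinder therefore diverges at least as $M^{-4}$.

We now take the parameters of ref.~\cite{Heidmann99}, $M=20$ kg and $\rho=2200$ kg/m$^3$. The values $E=72.7$ GPa and $\nu=0.17$ reproduce the sound velocity used there. The plano-convex mirror is a spherical segment of thickness 7 cm and face radius $r_0=28.47$ cm, for which $z_c=2.356$ cm and $\sigma_z^2=2.743$ cm$^2$. Its thickness is a concave function of $r^2$, so that $\langle r^2\rangle_B$ is at least the value $r_0^2/3$ of a paraboloid.

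We consider the two beams of ref.~\cite{Heidmann99}, $w_0=2$ cm and 5.5 cm, clipped at $2.5w_0$. We add a wide beam, $w_0=11$ cm, clipped at 28.4 cm so that it just fits on the plano-convex mirror. The clipped power is below $4\times10^{-6}$ in all cases. It changes $c_\infty$ by less than $2\times10^{-5}$ in relative value, and can only lower $\langle r^2\rangle_v$.

Here $R=16.31$ cm. For $k=1$, eqs.~(\ref{cbounds}) and (\ref{Zbound}) give, in m$^{-1}$, $Z\le0.5855$ and
\begin{eqnarray*}
12.348\le c\le12.356&\quad&(w_0=2\ {\rm cm}),\\
3.372\le c\le3.429&\quad&(w_0=5.5\ {\rm cm}),\\
0.808\le c&\quad&(w_0=11\ {\rm cm}).
\end{eqnarray*}
For the wide beam and $k=2/5$, eqs.~(\ref{cbounds}) and (\ref{scaling}) give $c\le1.375$ m$^{-1}$. Since $X\le A$, eq.~(\ref{upper}) implies $E\chi(B_{2/5})\le1.447c$. The results are collected in table~\ref{table}.

\begin{table}
\caption{Effective susceptibility of 20-kg silica mirrors, in units of $10^{-11}$ m/N. The first row follows from eq.~(\ref{heavylow}). The swept mirror is $B_1$ for the first two beams and $B_{2/5}$ for the third. The other inequalities follow from eq.~(\ref{bending}). Numbers without an inequality sign are those given in ref.~\protect\cite{Heidmann99}.}
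\label{table}
\begin{tabular}{lccc}
$w_0$ & 2 cm & 5.5 cm & 11 cm\\ \hline
Any shape & $\ge31.1$ & $\ge7.34$ & $\ge0.92$\\
Swept mirror & $\le33.4$ & $\le9.47$ & $\le2.74$\\
Cylinder & 46 & 11 & $\ge171$\\
Plano-convex, all modes & $\ge40.7$ & $\ge36.8$ & $\ge24.8$\\
Plano-convex, Gaussian modes & 11 & 2.4 & --\\
\end{tabular}
\end{table}

With the wide beam, the swept mirror is at least 62 times less noisy than every cylinder of the same mass, and at least 9 times less noisy than the plano-convex mirror. With the two narrower beams it is less noisy than the plano-convex mirror and than the quoted cylinders. For $w_0=2$ cm it is within 7\% of the minimum. For these two beams, no shape can improve on the quoted cylinders by more than a factor 1.5.

The values of ref.~\cite{Heidmann99} for the plano-convex mirror lie well below the bound for all shapes, and so cannot be the full susceptibility. They are obtained by keeping only the Gaussian compression modes in eq.~(\ref{modes}). Every term of that sum is nonnegative, and the omitted modes, which include flexure and shear, can only add noise. Equation (\ref{bending}) confirms this independently of our main bound. For $w_0=5.5$ cm the plano-convex mirror is in fact more than 3 times noisier than the cylinder.

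\section{Off-center beam}

The remaining gain predicted in ref.~\cite{Heidmann99} comes from moving the beam off center. Suppose that the beam is displaced by $x_0$ along the $x$ axis and that its aperture stays on the plano-convex face. The mirror now also acquires an angular acceleration. Equation (\ref{primal}) remains valid if the inertial load in $\ell$ is the rigid field that balances both the force and the torque. The axial component of this field is $b(1+Mx_0x/J)$, where $J$ is the transverse moment of inertia. Since $J/M\ge\langle r^2\rangle_B/2\ge r_0^2/6$, this component is at most $7b$.

Take $u_z=\varphi$ and ${\bf u}_\perp=0$, where $\varphi$ is now the potential for $k=\zeta$ and for the volume $V/7$. Then $\ell\ge c$ and $W\le Lc$, so that
\begin{equation}
\chi\ge c(\zeta,V/7)/L .
\end{equation}
Equations (\ref{cbounds}) and (\ref{scaling}) give $\chi\ge20.6\times10^{-11}$ m/N for $w_0=2$ cm, and $\chi\ge2.45\times10^{-11}$ m/N for $w_0=5.5$ cm. Whatever the position of the beam, the gain over the quoted cylinders is smaller than 2.3 and 4.5, respectively. It cannot reach 10.

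\section{Conclusion}

We have found the minimum substrate noise of a free silica mirror over all shapes to within a factor 1.29, for any mass and any beam profile satisfying our assumptions. We have also given a mirror that achieves this accuracy. It is obtained by solving one scalar obstacle problem, and eq.~(\ref{main}) provides the corresponding guarantee for other isotropic materials. A heavy mirror should be close to a half-ball, and can gain little over a half-space. A light mirror should have a thickness proportional to the intensity, and its gain over the best cylinder is unbounded.

We have not found the exact minimizer at intermediate masses. Like those of ref.~\cite{Heidmann99}, our results concern the zero-frequency susceptibility of a substrate with uniform losses. They do not cover the noise of the coating\cite{Harry02}, which dominates in present detectors. When the aperture is much wider than $R$, as for the 11-cm beam, we expect the swept mirror to be very thin in the wings of the beam. Such a rim would have low flexural resonances and would be sensitive to beam mismatch, and we have not estimated the cost of stiffening it. The lower bounds apply to any stiffened design, and give an absolute reference against which it can be measured.

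\end{document}
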